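# Supersolvable restrictions of reflection arrangements: a short proof via Coxeter numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of the Amend–Hoge–Röhrle classification of supersolvable restrictions of complex reflection arrangements. The exceptional groups are handled by one trace identity, and no theory of free arrangements is used. The same argument proves the characterization by modular flats of dimension one, and the classification of supersolvable reflection arrangements.

## 1. Introduction

Let $W\subset U(V)$ be a finite irreducible complex reflection group, and let $\mathcal A$ be its arrangement of reflecting hyperplanes. A *flat* is an intersection of hyperplanes. For a flat $X$, let $\mathcal A^X$ be the restriction of $\mathcal A$ to $X$, and let $W_X$ be the *parabolic subgroup* fixing $X$ pointwise. If $W_X$ has type $T$, we denote $\mathcal A^X$ by $(W,T)$.

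A flat $Z$ of an arrangement is *modular* if $Z+F$ is a flat for every flat $F$. A *modular point* is a modular flat of dimension one. The arrangement is *supersolvable* if some maximal chain of flats consists of modular flats.

Let $\mathcal A_p^k(r)$ be the arrangement in $\mathbb C^p$ defined by all forms $x_i-\zeta x_j$, where $i\ne j$ and $\zeta^r=1$, together with $k$ of the coordinate forms $x_i$.

**Theorem.** *For a flat $X$ of dimension $p\ge3$, the following are equivalent.*

* **(a)** *$\mathcal A^X$ is supersolvable.*
* **(b)** *$\mathcal A^X$ has a modular point.*
* **(c)** *One of the following holds:*
  * **(i)** *$W$ is of type $A_\ell$, or $W=G(r,q,\ell)$ with $q\neq r$;*
  * **(ii)** *$W=G(r,r,\ell)$ and $\mathcal A^X\cong\mathcal A_p^p(r)$ or $\mathcal A_p^{p-1}(r)$;*
  * **(iii)** *$\mathcal A^X$ is $(E_6,A_3)$, $(E_7,D_4)$, $(E_7,A_2^2)$ or $(E_8,A_5)$.*

Cases (ii) and (iii) cannot occur for $X=V$; for (ii), count hyperplanes. So (i) holds exactly when $\mathcal A$ is supersolvable, which is the classification of Hoge and Röhrle [HR]. Thus (a)⇔(c) is the main theorem of Amend, Hoge and Röhrle [AHR1, Thm. 1.3]. The equivalence (a)⇔(b) is their second theorem [AHR1, Thm. 1.5].

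**The known proof.** To my knowledge, the only previous proof is that of [AHR1]. The later work [CM] on supersolvable simplicial arrangements quotes the result.

That proof uses [HR], the classification of inductively free restrictions [AHR2], and the exponents of the restrictions. It requires computer calculations in thirty three-dimensional restrictions and a separate analysis of twelve four-dimensional ones. The equivalence (a)⇔(b) requires further arguments and computations.

**What is new.** The present proof needs none of these ingredients. It has two main steps. Put $h(W)=2|\mathcal A|/\dim V$, which for real $W$ is the Coxeter number.

1. A modular point forces $h(W')>h(W)/2$ for some irreducible factor $W'$ of a proper parabolic subgroup (Proposition 6). This excludes every exceptional group except $E_6,E_7,E_8$, for all $X$ at once.
2. In type $E$, a modular point forces an equation $h=(m-2)c+c'$ whose solutions are read off the Dynkin diagram (§5).

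**What is assumed.** We use elementary facts about root systems [Bou] and three standard results.

* By Shephard–Todd [ST], an irreducible $W$ of rank at least three is $A_\ell$, or $G(r,q,\ell)$ with $r\ge2$, or one of $G_{23},\dots,G_{34},E_6,E_7,E_8$.
* By Steinberg [St], $W_X$ is generated by the reflections whose hyperplanes contain $X$.
* The conjugacy classes of parabolic subgroups are known [OT, App. C], [Ta]. We use only the types in the table of §4, and the fact that each type in (iii) is a single class.

The implication (a)⇒(b) is trivial. We prove (b)⇒(c)⇒(a) for the infinite families in §2, for $G_{23},\dots,G_{34}$ in §4, and for type $E$ in §5.

## 2. The infinite families

The first lemma is standard; compare [BEZ, Thm. 4.3].

**Lemma 1.** *Let $Z$ be a one-dimensional flat of an essential arrangement $\mathcal B$.*

1. *$Z$ is modular if and only if $(H\cap H')+Z\in\mathcal B$ for all distinct $H,H'\in\mathcal B$ not containing $Z$.*
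2. *If $Z$ is modular and the hyperplanes containing $Z$ form a supersolvable arrangement, then $\mathcal B$ is supersolvable.*
3. *If $Z$ is modular, it is modular in the restriction to any flat containing it.*

*Proof.* In part 1, necessity is clear. Conversely, let $F$ be a flat not containing $Z$, and choose $H\in\mathcal B$ containing $F$ but not $Z$. Write $F$ as an intersection of $H$ and other hyperplanes. Replace each other hyperplane $H'\not\supset Z$ by $(H\cap H')+Z$. This gives $F=H\cap F'$ for a flat $F'\supset Z$, and then $F+Z=F'$.

Part 2 follows from $Y+F=Y+(Z+F)$ for $Y\supset Z$. Part 3 is immediate. ∎

In terms of linear forms, part 1 says the following. Scale the defining forms that do not vanish on $Z$ so that they agree on $Z$. Then *$Z$ is modular exactly when all their differences are multiples of defining forms.*

Arrangements of rank at most two are supersolvable. So part 2 gives (b)⇒(a) in dimension three.

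The arrangements of $A_\ell$, of $G(r,q,\ell)$ with $q\ne r$, and of $G(r,r,\ell)$ are $\mathcal A_\ell^\ell(1)$, $\mathcal A_\ell^\ell(r)$ and $\mathcal A_\ell^0(r)$ respectively. We recall their restrictions, following [OT, §6.4].

On a flat $X$, some coordinates may vanish. The others fall into $p$ blocks, within which they agree up to fixed $r$-th roots of unity. Taking one coordinate from each block gives $\mathcal A^X\cong\mathcal A_p^k(r)$ for some $k$. In case (i), $k=p$.

If $W=G(r,r,\ell)$ and $X\ne V$, then $k\geq1$. Indeed, some coordinate vanishes or some block has two members. In either case, a form $x_i-\zeta x_j$ restricts to a nonzero multiple of a coordinate.

Since $G(2,2,3)$ is of type $A_3$, the next lemma proves the theorem for the infinite families.

**Lemma 2.** *If $k\ge p-1$, then $\mathcal A_p^k(r)$ is supersolvable. If $p\ge3$, $r\ge2$ and $\mathcal A_p^k(r)$ has a modular point, then $k\ge p-1$ or $(p,k,r)=(3,0,2)$.*

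*Proof.* Suppose that $x_1,\dots,x_{p-1}$ are defining forms. The forms not vanishing on the last coordinate axis are the $x_p-\zeta x_i$ and possibly $x_p$. Their differences are multiples of defining forms, so this axis is modular. The hyperplanes containing it form $\mathcal A_{p-1}^{p-1}(r)$. The first claim follows by induction.

Now let $Z$ be a modular point. Permute the coordinates and multiply them by roots of unity so that $Z$ is spanned by $(1,\dots,1,0,\dots,0)$, with $d$ ones. Let $\zeta$ be a primitive $r$-th root of unity. Note that no defining form involves more than two variables.

* If $d=1$, the difference $(x_1-x_i)-(x_1-\zeta x_i)$ shows that $x_i$ is a defining form for every $i>1$. Hence $k\ge p-1$.
* If $1<d<p$, the difference $(x_1-x_p)-(x_2-\zeta x_p)$ gives a contradiction.
* If $d=p$, the difference $(x_1-\zeta x_2)-(x_2-\zeta x_3)$ forces $r=2$. Then $(x_1+x_2)-(x_3+x_4)$ excludes $p\ge4$. Finally, $2x_1-(x_2+x_3)$ and its permutations exclude $k>0$. ∎

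## 3. A trace identity

In this section $\dim X=3$ and $h=h(W)$. We regard $\mathcal A^X$ as an arrangement of *lines* in the projective plane $\mathbb P(X)$. The symbol $\perp$ denotes orthogonal complement inside $X$.

An intersection point is *double* if it lies on exactly two lines, and *multiple* if it lies on more. Two lines meeting in a double point are *partners*, written $L\sim M$. Let $t_L$ be the number of multiple points on $L$.

For $H\in\mathcal A$, let $P_H$ be the orthogonal projection onto the normal of $H$. By Schur's lemma, $\sum_H2P_H$ is a scalar, and its trace shows that this scalar is $h$.

Let $Q$ be the orthogonal projection onto $X$. For a line $L$, let $P_L$ be the orthogonal projection onto $L^\perp$. Then $QP_HQ$ is zero if $H\supset X$, and is a positive multiple of $P_{H\cap X}$ otherwise. Define the *weight* $a_L>0$ by

$$a_LP_L=\sum_{H\cap X=L}2\,QP_HQ .$$

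Then

$$\sum_La_LP_L=h\cdot\mathrm{id}_X,\qquad \sum_La_L=3h.\tag{1}$$

For a point $Y$, let $w(Y)$ be the total weight of the lines through $Y$.

These are the weights of the restricted Dunkl system of Couwenberg, Heckman and Looijenga [CHL, §2]. Identity (3) below is Panov's linear equation [Pa, §5.3]; see also [BPV, §3.1]. We give a direct proof.

**Lemma 3.**

1. *$a_L=h(W')$, where $W'$ is the unique irreducible factor of $W_L$ that does not fix $X$ pointwise.*
2. *If $Y$ is a multiple point, then $w(Y)=2h(W')$ for some irreducible factor $W'$ of $W_Y$.*
3. *Every partner of $L$ passes through $L^\perp$.*
4. *For every line $L$,*

$$h-a_L=\sum_{Y\in L\text{ multiple}}\Big(\frac{w(Y)}2-a_L\Big),\tag{2}$$

$$h=(t_L-1)\,a_L+\sum_{M\sim L}a_M.\tag{3}$$

*Proof.* Let $Y\subset X$ be a flat. The irreducible factors $W_\nu$ of $W_Y$ act on mutually orthogonal subspaces $V_\nu$. The normal of each reflecting hyperplane containing $Y$ lies in one of them.

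The orthogonal complement of $X$ in $V$ is spanned by such normals. Hence $QV_\nu=X\cap V_\nu=:X_\nu$, and $Y^\perp$ is the orthogonal sum of the $X_\nu$. Each line $L\supseteq Y$ has its normal in one $X_\nu$. The argument for (1), applied to $W_\nu$, gives

$$\sum_{L^\perp\subseteq X_\nu}a_LP_L=h(W_\nu)\cdot\mathrm{id}\quad\text{on }X_\nu.\tag{4}$$

Taking $Y=L$ proves part 1.

Now let $Y$ be an intersection point. If two of the $X_\nu$ are nonzero, then $Y$ is double and its two lines have orthogonal normals. Otherwise some $X_\nu$ equals $Y^\perp$, and the trace of (4) proves part 2. If $Y$ is double in this second case, (4) shows that the two projections commute, so the normals are again orthogonal. This proves part 3.

Multiply the first equation of (1) by $P_L$, take traces, and group the lines $M\neq L$ by their intersection with $L$. Partners contribute zero. By (4), a multiple point $Y$ contributes $w(Y)/2-a_L$. This gives (2).

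The same grouping in the second equation of (1) gives

$$3h-a_L=\sum_{M\sim L}a_M+\sum_{Y\in L\text{ multiple}}\big(w(Y)-a_L\big).$$

Subtracting twice (2) gives (3). ∎

**Lemma 4.** *Let $Z$ be a modular point lying on $m$ lines, and let $H$ be a line missing $Z$. Then $H$ has exactly $m$ intersection points, and all its partners pass through $Z$. If $H\ne Z^\perp$, it has at most one partner, and*

$$h=\begin{cases}(m-1)\,a_H&\text{if $H$ has no partner,}\\ (m-2)\,a_H+a_K&\text{if $H\sim K$.}\end{cases}\tag{5}$$

*Proof.* Every intersection point on $H$ is joined to $Z$ by a line of the arrangement. This gives the first two claims. A partner passes through both $Z$ and $H^\perp$, so there is at most one unless $H^\perp=Z$. Now apply (3). ∎

## 4. The groups $G_{23},\dots,G_{34}$

We keep the notation of §3. We need one bound for the lines that pass through a modular point. It is a special case of a result of Faenzi–Vallès and Abe on free arrangements; see [Ab, Cor. 1.2 and Rem. 1.3]. Here is a direct proof.

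**Lemma 5.** *Let $Z$ be a modular point lying on $m$ lines. A line $K$ through $Z$ with $t_K\ge3$ has at most $m$ intersection points.*

*Proof.* Let $K$ have $N\ge3$ intersection points. Make $K$ the line at infinity of the $(x,y)$-plane, with $Z$ the vertical direction. There are $m-1$ vertical lines, and they contain all finite intersection points.

The nonvertical lines have $N-1$ slopes, and two of them are parallel. After a shear, we can choose $N$ distinct lines $y=\lambda_i(x)$ with slopes $c_1=c_2=0$ and $c_3,\dots,c_N$ distinct and nonzero. Put

$$\varphi(x)=\sum_{i=1}^N\frac{c_i}{\prod_{j\ne i}(\lambda_i(x)-\lambda_j(x))}.$$

As $x\to\infty$, the function $x^{N-1}\varphi(x)$ tends to the sum of the residues of $1/\big(y\prod_{j\ge3}(y-c_j)\big)$ at $c_3,\dots,c_N$. This sum is minus the residue at $0$, so it is nonzero. Thus $\varphi$ has a zero of order $N-1$ at infinity. It therefore has at least $N-1$ finite poles, counted with multiplicity.

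These poles are simple. Indeed, $c_i(x-x_0)=\lambda_i(x)-\lambda_i(x_0)$, so for $x$ near any $x_0$,

$$(x-x_0)\varphi(x)=\sum_{y_0}\frac1{2\pi\sqrt{-1}}\oint_{|y-y_0|=\varepsilon}\frac{(y-y_0)\,dy}{\prod_j(y-\lambda_j(x))}.$$

Here $y_0$ runs over the distinct values $\lambda_i(x_0)$, and $\varepsilon$ is small. The right side is holomorphic at $x_0$.

Each pole is the $x$-coordinate of an intersection point. Hence $N-1\le m-1$. ∎

**Proposition 6.** *Suppose that $h(W')\le h/2$ for every irreducible factor $W'$ of every proper parabolic subgroup of $W$. Then no restriction of dimension at least three has a modular point.*

*Proof.* By Lemma 1(3), we may assume $\dim X=3$. By Lemma 3, every line has weight at most $h/2$, and $w(Y)\le h$ at every multiple point. So (2) gives $h-a_L\le t_L(h/2-a_L)$, which forces $t_L\ge3$ for every line $L$.

Suppose that $Z$ is a modular point lying on $m$ lines. By Lemma 4, $m\ge3$, so $w(Z)\le h$. Among the lines through $Z$, choose $K$ of least weight $a$. Define $b$ by

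$$h=a+(m-2)b .$$

Since $ma\le h$, we have $b>a$. By (5), **every line missing $Z$, except possibly $Z^\perp$, has weight at most $b$.**

*Step 1: identity (3) on $K$.* Put $s=t_K-1\ge2$. By Lemma 5, $K$ has at most $m-1-s$ partners, and they all miss $Z$. If all had weight at most $b$, then (3) would give

$$h\le sa+(m-1-s)b<a+(m-2)b=h.$$

So $M=Z^\perp$ belongs to the arrangement and is a partner of $K$. Now (3) gives $h\le sa+(m-2-s)b+a_M$, that is,

$$a_M\ge a+s(b-a).$$

*Step 2: identity (3) on $M$.* Put $u=t_M-1$. By Lemma 4, $M$ has $m-1-u$ partners, each of weight at least $a$. Thus

$$h\ge u\,a_M+(m-1-u)a\ge(m-1)a+us(b-a).$$

Since $h=(m-1)a+(m-2)(b-a)$, we obtain $us\le m-2$.

*Step 3: counting lines.* The point $K^\perp$ lies on $M$. Choose a multiple point $Y$ on $M$, taking $Y=K^\perp$ if that point is multiple.

The lines missing both $Y$ and $Z$ have total weight at least $3h-w(Y)-w(Z)\ge h>(m-2)b$. Each has weight at most $b$, so there are more than $m-2$ of them.

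Let $H$ be such a line. By Lemma 4, it meets $M$ in a multiple point other than $Y$. It is not a partner of $K$, since otherwise $H\cap M=K^\perp$ by Lemma 3(3), contrary to the choice of $Y$. So $H$ meets $K$ in a multiple point other than $Z$.

These two points on $H$ are distinct, because $K\cap M$ is double. Hence they determine $H$, and there are at most $us\le m-2$ such lines. This is a contradiction. ∎

The table lists the irreducible factors $W'$ of proper parabolic subgroups, with $h(W')$ in brackets. It omits cyclic factors and those of type $A$, which satisfy $h(W')\le\dim V\le h/2$.

| $W$ | $\dim V$ | $h$ | factors $W'$ |
|---|---|---|---|
| $G_{23}$ | 3 | 10 | $I_2(5)$ [5] |
| $G_{24}$ | 3 | 14 | $B_2$ [4] |
| $G_{25}$ | 3 | 8 | $G_4$ [4] |
| $G_{26}$ | 3 | 14 | $G_4$ [4], $G(3,1,2)$ [5] |
| $G_{27}$ | 3 | 30 | $B_2$ [4], $I_2(5)$ [5] |
| $G_{28}$ | 4 | 12 | $B_2$ [4], $B_3$ [6] |
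| $G_{29}$ | 4 | 20 | $B_2$ [4], $B_3$ [6], $G(4,4,3)$ [8] |
| $G_{30}$ | 4 | 30 | $I_2(5)$ [5], $G_{23}$ [10] |
| $G_{31}$ | 4 | 30 | $G(4,2,2)$ [6], $G(4,2,3)$ [10] |
| $G_{32}$ | 4 | 20 | $G_4$ [4], $G_{25}$ [8] |
| $G_{33}$ | 5 | 18 | $D_4$ [6], $G(3,3,3)$ [6], $G(3,3,4)$ [9] |
| $G_{34}$ | 6 | 42 | those of $G_{33}$, $D_5$ [8], $G(3,3,5)$ [12], $G_{33}$ [18] |

Proposition 6 applies in every row. So none of (a), (b), (c) holds for these groups.

## 5. The groups $E_6$, $E_7$, $E_8$

Let $W=E_n$, so that $h=12,18,30$ for $n=6,7,8$. The Dynkin diagram $\Delta$ is the path $1,3,4,\dots,n$ with node $2$ attached to node $4$. Write $\alpha_s$ for the simple roots, $\omega_s$ for the fundamental weights, and $\beta=\sum\beta_s\alpha_s$ for a root. Roots have squared length $2$. The highest roots $\theta$ have coefficients

$$(1,2,2,3,2,1),\qquad(2,2,3,4,3,2,1),\qquad(2,3,4,6,5,4,3,2).$$

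Recall that a root has connected support and coefficients of one sign. Also, the sum of the simple roots along a path is a root.

### Proof of (b)⇒(c)

Let $Z$ be a modular point of $\mathcal A^X$. Conjugating by $W$ and then by $W_Z$, we may assume that $Z=\mathbb C\omega_i$ and $X=\{\sum_{s\in J}x_s\omega_s\}$, where $i\in J\subseteq\Delta$. A root $\beta$ restricts to the form $\sum_{s\in J}\beta_sx_s$.

First suppose that $J=\{i,j,k\}$, and let $m$ be the number of lines through $Z$.

**The equation.** One of $j,k$ lies on the path from $i$ to the other. Otherwise $x_i+x_j$ and $x_i+x_k$ would be restricted roots, whereas their difference has mixed signs. Say that $j$ lies between $i$ and $k$. Let $c$ and $c'$ be the Coxeter numbers of the components of $\Delta\setminus\{j\}$ containing $i$ and $k$ respectively.

By Lemma 3(1), the lines $H=\{x_i=0\}$ and $K=\{x_k=0\}$ have weights $c$ and $c'$. They are partners, because no root involves $i$ and $k$ without involving $j$. Also $H\ne Z^\perp$, because $\omega_j\in H$ and $(\omega_i,\omega_j)>0$. So (5) gives

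$$h=(m-2)\,c+c'.\tag{6}$$

**Bounds on $m$.** Let $\Gamma$ be the component of $\Delta\setminus\{i\}$ containing $j$ and $k$. Then $m$ is the number of nonzero pairs $(\beta_j,\beta_k)$, up to scalars, as $\beta$ runs over the roots of $\Gamma$. The pairs $(1,0)$, $(0,1)$, $(1,1)$ always occur.

By §2, $m=3$ if $\Gamma$ is of type $A$, and $m\le4$ if $\Gamma$ is of type $D$. If the coefficients of $j,k$ in the highest root of $\Gamma$ are $1$ and $e$, in either order, then counting the possible pairs gives

$$m\le e+2.\tag{7}$$

**Solving (6).** The Coxeter numbers of the components of $\Delta\setminus\{j\}$ are as follows. The component containing node $n$ is listed last.

| | $j=3$ | $j=4$ | $j=5$ | $j=6$ | $j=7$ |
|---|---|---|---|---|---|
| $E_6$, $h=12$ | 2, 5 | 3, 2, 3 | 5, 2 | | |
| $E_7$, $h=18$ | 2, 6 | 3, 2, 4 | 5, 3 | 8, 2 | |
| $E_8$, $h=30$ | 2, 7 | 3, 2, 5 | 5, 4 | 8, 3 | 12, 2 |

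Always $c+c'<h$, so $m\ge4$. Hence $\Gamma$ is not of type $A$, and $i\notin\{2,3,4,5\}$.

If $m=4$, then $2c+c'=h$. So $(c,c')=(5,2)$ in $E_6$, or $(c,c')=(8,2)$ in $E_7$. This gives $(i,j,k)=(1,5,6)$ or $(6,3,1)$ in $E_6$, and $(1,6,7)$ in $E_7$.

If $m\ge5$, then either $i=7$ and $\Gamma=E_6$, or $i=8$ and $\Gamma=E_7$. So $c$ is the last entry of its cell. The condition that $c$ divide $h-c'$ leaves four possibilities.

* In $E_7$, $j=4$ and $k=2$, with $m=6$. Here $i=7$.
* In $E_7$, $j=6$, with $m=7$. This is impossible, since (7) gives $m\le5$.
* In $E_8$, $j=3$ and $k=1$, with $m=6$. Here $i=8$, since for $i=7$ the bound (7) gives $m\le4$.
* In $E_8$, $j=7$, with $m=11$. This is impossible, since (7) gives $m\le6$.

The surviving triples are exactly those of the following table. Its last two columns are used below.

| $W$ | $(i,j,k)$ | $W_X$ | $\Gamma$ | $(\theta_i,\theta_j,\theta_k)$ |
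|---|---|---|---|---|
| $E_6$ | $(1,5,6)$ or $(6,3,1)$ | $A_3$ | $D_5$ | $(1,2,1)$ |
| $E_7$ | $(1,6,7)$ | $D_4$ | $D_6$ | $(2,2,1)$ |
| $E_7$ | $(7,4,2)$ | $A_2^2$ | $E_6$ | $(1,4,2)$ |
| $E_8$ | $(8,3,1)$ | $A_5$ | $E_7$ | $(2,4,2)$ |

For general $J$, Lemma 1(3) shows that every triple in $J$ containing $i$ appears in this table, with $i$ as its first entry. But in the table, $W$ and $i$ determine $\{j,k\}$. Hence $|J|=3$, and (iii) holds.

### Proof of (c)⇒(a)

Each type in (iii) is a single conjugacy class. So it suffices to show that $Z=\mathbb C\omega_i$ is modular in each row of the last table.

In every row, $k$ is an end node adjacent to $j$. Hence every root $\beta\ne\pm\alpha_k$ satisfies

$$|2\beta_k-\beta_j|=|(\beta,\alpha_k)|\le1.\tag{8}$$

In the rows with $\theta_i=2$ we have $\theta=\omega_i$. There $\beta_i=(\beta,\theta)$, so $\theta$ is the only root with $\beta_i=2$.

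Write each line missing $Z$ as $x_i+ux_j+vx_k=0$. Either $(u,v)=(\theta_j,\theta_k)/2$, or $(u,v)$ is an integer pair with

$$0\le u\le\theta_j,\qquad 0\le v\le\theta_k,\qquad |2v-u|\le1.$$

In the first two rows, $(u,v)$ is therefore a vertex or the centre of the parallelogram $(0,0),(1,0),(2,1),(1,1)$. Every difference of two such points is a multiple of

$$(1,0),\quad(0,1),\quad(1,1)\quad\text{or}\quad(2,1).$$

In the last two rows, $(u,v)$ is a vertex or the centre of the hexagon $(0,0),(1,0),(3,1),(4,2),(3,2),(1,1)$. The only additional directions are $(3,1)$ and $(3,2)$.

All these directions occur as pairs $(\beta_j,\beta_k)$ for roots of $\Gamma$. Indeed, the highest root of $\Gamma$ has $j$-coefficient $2$ in the first two rows and $3$ in the last two. It can be reached through roots by adding one simple root at a time, so the coefficient $2$ always occurs. By (8), a root with $\beta_j=2$ gives $(2,1)$. A root with $\beta_j=3$ and its reflection in $\alpha_k$ give $(3,1)$ and $(3,2)$.

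By Lemma 1, $Z$ is modular and $\mathcal A^X$ is supersolvable. This completes the proof of the theorem. ∎

## References

* **[Ab]** T. Abe, *Roots of characteristic polynomials and intersection points of line arrangements*, J. Singul. 8 (2014); arXiv:1302.3822.
* **[AHR1]** N. Amend, T. Hoge, G. Röhrle, *Supersolvable restrictions of reflection arrangements*, J. Combin. Theory Ser. A 127 (2014), 336–352; arXiv:1311.0620.
* **[AHR2]** N. Amend, T. Hoge, G. Röhrle, *On inductively free restrictions of reflection arrangements*, J. Algebra 418 (2014); arXiv:1310.1708.
* **[BEZ]** A. Björner, P. Edelman, G. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990), 263–288.
* **[Bou]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
* **[BPV]** M. de Borbon, D. Panov, A. P. Veselov, *Euclidean ∨-systems and real PK arrangements*, arXiv:2607.04859.
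* **[CHL]** W. Couwenberg, G. Heckman, E. Looijenga, *Geometric structures on the complement of a projective arrangement*, Publ. Math. IHÉS 101 (2005), 69–161.
* **[CM]** M. Cuntz, P. Mücksch, *Supersolvable simplicial arrangements*, Adv. Appl. Math. 107 (2019); arXiv:1712.01605.
* **[HR]** T. Hoge, G. Röhrle, *Supersolvable reflection arrangements*, Proc. Amer. Math. Soc. 142 (2014), 3787–3799.
* **[OT]** P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
* **[Pa]** D. Panov, *Polyhedral Kähler manifolds*, Geom. Topol. 13 (2009); arXiv:0901.1840.
* **[ST]** G. C. Shephard, J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.
* **[St]** R. Steinberg, *Differential equations invariant under finite reflection groups*, Trans. Amer. Math. Soc. 112 (1964), 392–400.
* **[Ta]** D. E. Taylor, *Simple extensions of reflection subgroups of primitive complex reflection groups*, arXiv:1201.1348.
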